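\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\allowdisplaybreaks

\begin{document}
\title[Unimodality of $M_{C1}(m,n)$ and $M_{C5}(m,n)$]{Unimodality of $M_{C1}(m,n)$ and $M_{C5}(m,n)$ on each parity class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan and Jennings-Shaffer conjectured, and He and Liu proved, that the spt-crank-type functions $M_{C1}(m,n)$ and $M_{C5}(m,n)$ are nonnegative. These functions are not unimodal in $m$: Jang and Kim showed that, for fixed $m\geq0$ and large $n$, the difference $M_X(m,n)-M_X(m+1,n)$ has sign $(-1)^{m+n+1}$. We prove that $M_X(m,n)\geq M_X(m+2,n)$ for both functions and all $m\geq0$, $n\geq1$, with the single exception $(X,m,n)=(C5,0,4)$. This analogue of the Andrews--Dyson--Rhoades conjecture implies nonnegativity and locates all the zeros. We also extend the Jang--Kim sign pattern, as a weak inequality, to all $m\geq 0$ and $n\geq 1$. Finally, we show that both parity classes are log-concave over the whole range of $m$ when $n$ is sufficiently large.
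\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ count the partitions of $n$, so that
\[
\sum_{n\geq0}p(n)q^n=\frac1{(q;q)_\infty},\qquad (z;q)_\infty:=\prod_{j\geq0}(1-zq^j).
\]
Ramanujan's congruences for $p(n)$ are explained by Dyson's rank \cite{D} and the Andrews--Garvan crank \cite{AG}. For the congruences modulo $5$ and $7$ of Andrews' smallest parts function \cite{A}, this role is played by the spt-crank of Andrews, Garvan and Liang \cite{AGL}, whose counting function is given by
\[
\sum_{n\geq1}\sum_{m\in\mathbb Z}N_S(m,n)z^mq^n=\sum_{n\geq1}\frac{q^n(q^{n+1};q)_\infty}{(zq^n;q)_\infty(z^{-1}q^n;q)_\infty}.
\]
They proved that $N_S(m,n)\geq0$. Andrews, Dyson and Rhoades \cite{ADR} conjectured the stronger statement
\begin{equation}\label{eq:ADR}
N_S(m,n)\geq N_S(m+1,n)\qquad(m\geq0,\ n\geq1),
\end{equation}
and Chen, Ji and Zang \cite{CJZ} proved it. Unimodality of the ordinary crank is due to Ji and Zang \cite{JZ}, and log-concavity of the rank and the crank is treated in the recent papers \cite{MS,MSZ}.

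From Slater's Bailey pairs $C(1)$ and $C(5)$, Garvan and Jennings-Shaffer \cite{GJ} obtained the functions defined by
\begin{align*}
\sum_{n\geq1}\sum_{m\in\mathbb Z}M_{C1}(m,n)z^mq^n&=\sum_{n\geq1}\frac{q^n(q^{2n+1};q^2)_\infty(q^{n+1};q)_\infty}{(zq^n;q)_\infty(z^{-1}q^n;q)_\infty},\\
\sum_{n\geq1}\sum_{m\in\mathbb Z}M_{C5}(m,n)z^mq^n&=\sum_{n\geq1}\frac{q^{n(n+1)/2}(q^{2n+1};q^2)_\infty(q^{n+1};q)_\infty}{(zq^n;q)_\infty(z^{-1}q^n;q)_\infty}.
\end{align*}
Both are even in $m$. The first is a crank for the function $\mathrm{spt}_\omega(n)$ of Andrews, Dixit and Yee \cite{ADY}. By \cite[Corollary 2.10]{GJ},
\begin{equation}\label{eq:rel}
M_{C1}(m,n)=M_{C5}(m,n)+N_S(m,n/2),
\end{equation}
where the last term is $0$ for odd $n$. Throughout, $X$ stands for $C1$ or $C5$.

Garvan and Jennings-Shaffer conjectured that $M_X(m,n)\geq0$. Jang and Kim \cite{JK} confirmed this for fixed $m$ and large $n$. He and Liu \cite{HL} proved the full conjecture by counting divisors and lattice points, together with a computer verification. The literal analogue of \eqref{eq:ADR} is false. For example, the values $M_{C1}(m,10)$ with $0\leq m\leq9$ are
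\[
6,\ 8,\ 5,\ 6,\ 4,\ 4,\ 2,\ 2,\ 1,\ 1.
\]
In fact, Jang and Kim \cite[Theorem 1.3 and Section 5]{JK} showed that $M_X(m,n)-M_X(m+1,n)$ has sign $(-1)^{m+n+1}$ for fixed $m\geq0$ and large $n$. The purpose of this paper is to prove the analogue of \eqref{eq:ADR} with step $2$, and to settle the step $1$ comparison for all $m$ and $n$.

We first describe the main steps. Put $x:=q^2$ and
\[
[d_1,\ldots,d_k]:=(1-x^{d_1})\cdots(1-x^{d_k}).
\]
For Laurent series $F$ and $G$ in $x$, write $F\succeq G$ if $(F-G)/(x;x)_\infty$ has nonnegative coefficients. For $s\geq0$ and $r\geq1$ define
\[
\phi_s:=\sum_{i\geq0}x^{i(2i+2s+1)}[2i+s+1],\qquad A_r:=\sum_{i\geq0}x^{i(4i+4r-1)}[2i+r],
\]
and
\begin{align*}
O_r&:=A_r-x^{r+1}A_{r+1},\\
G_{2r-1}&:=[2r-1]\phi_{2r-1}-A_r+x^{3r}A_{r+1},\\
G_{2r}&:=[2r]\phi_{2r}-A_r+x^{3r+3}A_{r+2}.
\end{align*}
We shall see in Lemma \ref{lem:gf} that
\begin{equation}\label{eq:step2}
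(x;x)_\infty\sum_{n\geq1}\bigl(M_{C5}(m,n)-M_{C5}(m+2,n)\bigr)q^n=G_{m+1}+
\begin{cases}
qx^{r-1}O_r,&m=2r-2,\\
qx^r[r]A_{r+1},&m=2r-1.
\end{cases}
\end{equation}

A product $[d_1,\ldots,d_k]$ with distinct positive entries is $\succeq0$, because its factors cancel against $(x;x)_\infty$. Working with only a few factors of such a denominator is a familiar device; see \cite{CHM,Z,HL}. The natural summands of $O_r$ and $G_s$ need not be $\succeq0$, so we regroup them and add telescoping series until they split into suitable products.

The first step deals with odd $n$.

\begin{thm}\label{t:odd}
We have $O_1\succeq[1,2,3,5]$, and $O_r\succeq x^2[r-1,r+1]$ for $r\geq2$.
\end{thm}

The next deals with even $n$ and $m\geq1$.

\begin{thm}\label{t:even}
We have $G_2\succeq x[1,2,3,4]$, $G_3\succeq x^2[1,2,3]$, $G_5\succeq x^4[1,2,3]$, and
\[
G_{2r}\succeq x^r[r,r+1,2r]\quad(r\geq2),\qquad G_{2r-1}\succeq x^{r+1}[r-2,r,2r+1]\quad(r\geq4).
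\]
\end{thm}

In the remaining case a negative coefficient does occur.

\begin{thm}\label{t:zero}
The coefficient of $x^k$ in $G_1/(x;x)_\infty$ is $-1$ for $k=2$, is nonnegative for $k\neq2$, and is positive for $k\geq9$.
\end{thm}

Together with \eqref{eq:ADR} and \eqref{eq:rel}, these three theorems give our main result.

\begin{thm}\label{t:main}
Let $m\geq0$ and $n\geq1$. Unless $(X,m,n)=(C5,0,4)$, we have
\begin{equation}\label{eq:main}
M_X(m,n)\geq M_X(m+2,n).
\end{equation}
The inequality is strict if $n>m$ and $n\geq17$. Moreover, $M_X(m,n)=0$ if $m\geq n$, and $M_X(m,n)>0$ if $m<n$, except that $M_{C5}(0,2)=M_{C5}(0,4)=0$.
\end{thm}

This contains the main theorem of \cite{HL}, which we do not use. The number $17$ cannot be lowered, since $M_{C5}(0,16)=M_{C5}(2,16)$. Our second result extends the theorem of Jang and Kim to the whole range.

\begin{thm}\label{t:sign}
For all $m\geq0$ and $n\geq1$,
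\[
(-1)^{m+n+1}\bigl(M_X(m,n)-M_X(m+1,n)\bigr)\geq0.
\]
For $n\geq7$ the inequality is strict when $m+n$ is odd and $n>m$, and when $m+n$ is even and $n>2m+2$.
\end{thm}

For $C1$, Theorems \ref{t:main} and \ref{t:sign} imply every inequality $M_{C1}(m,n)\geq M_{C1}(m',n)$ that holds for all $n$ of a given parity; see Section \ref{sec:main}. For large $n$ we can strengthen unimodality to log-concavity.

\begin{thm}\label{t:lc}
There is an absolute constant $n_0$ such that
\begin{equation}\label{eq:lc}
M_X(m,n)^2\geq M_X(m-2,n)M_X(m+2,n)
\end{equation}
for all $n\geq n_0$ and all $m\in\mathbb Z$.
\end{thm}

Some restriction on $n$ is needed for $C5$, because $M_{C5}(m,10)=4,3,3$ for $m=0,2,4$. We have not computed a value of $n_0$, and we leave open whether \eqref{eq:lc} holds for $C1$ and every $n$.

Section \ref{sec:aux} collects the lemmas. Theorems \ref{t:odd}--\ref{t:zero} are proved in Section \ref{sec:key}, and Theorems \ref{t:main}--\ref{t:lc} in Section \ref{sec:main}.

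\section{Auxiliary results}\label{sec:aux}

Our positivity criterion is the following.

\begin{lem}\label{lem:box}
Let $d_1,\ldots,d_k$ be nonnegative integers. Then $[d_1,\ldots,d_k]\succeq0$ if some $d_i$ is $0$, or if, after reordering, one of the following holds:
\begin{enumerate}
\item[(i)] $d_2,\ldots,d_k$ are distinct and at least $2$;
\item[(ii)] $d_i\geq2^{i-1}$ for every $i$.
\end{enumerate}
If the $d_i$ are distinct and positive, the coefficient of $x^l$ in $[d_1,\ldots,d_k]/(x;x)_\infty$ is positive for $l>\max d_i$. If in addition no $d_i$ is $1$, it is positive for all $l\geq0$.
\end{lem}

\begin{proof}
For (i), note that $[d_1]/[1]$ has nonnegative coefficients. For (ii), every $d\geq h$ is a sum of integers from $\{h,\ldots,2h-1\}$. Since $[d+d']=[d]+x^d[d']$, the series $[d]/[h,\ldots,2h-1]$ has nonnegative coefficients. Apply this with $h=2^{i-1}$. In the last two assertions the quotient counts partitions with no part among the $d_i$, and we may use a single part, or parts equal to $1$.
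\end{proof}

For $m\geq0$ let
\[
\theta_m(q):=\sum_{k\geq1}(-1)^{k-1}q^{k(k+1)/2+mk},\qquad\rho_m(q):=\sum_{k\geq1}(-1)^{k-1}q^{k(3k+1)/2+mk}.
\]
Put $\tau_m:=\rho_m(x)$ if $X=C1$, and $\tau_m:=\theta_m(x)$ if $X=C5$. Pairing terms and shifting indices gives
\begin{equation}\label{eq:shift}
\theta_s(x)=1-\phi_s=x^{s+1}\phi_{s+1},\qquad A_r=[r]+x^{4r+3}A_{r+2}.
\end{equation}

\begin{lem}\label{lem:gf}
For $m\geq0$,
\begin{equation}\label{eq:step1}
(x;x)_\infty\sum_{n\geq1}\bigl(M_X(m,n)-M_X(m+1,n)\bigr)q^n=\theta_m(q)-\tau_m,
\end{equation}
where
\begin{equation}\label{eq:dis}
\theta_{2r-1}(q)=1-A_r-qx^{2r}A_{r+1},\qquad\theta_{2r}(q)=qx^rA_{r+1}+x^{3r+3}A_{r+2}
\end{equation}
for $r\geq1$ and $r\geq0$ respectively. Formula \eqref{eq:step2} holds, and $\theta_m(x)\succeq\rho_m(x)$. Finally,
\begin{equation}\label{eq:tail}
M_X(m,n)=\sum_{0\leq j\leq(n-m-1)/2}p(j)\qquad(n\leq2m+1).
\end{equation}
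\end{lem}

\begin{proof}
By \cite[(2.1) and (2.2)]{JK},
\[
(x;x)_\infty\sum_{n\geq1}M_X(m,n)q^n=\sum_{k\geq1}(-1)^{k-1}\left(\frac{q^{k(k+1)/2+mk}}{1-q^k}-\frac{x^{k(\kappa k+1)/2+mk}}{1-x^k}\right),
\]
with $\kappa=3$ for $C1$ and $\kappa=1$ for $C5$. This gives \eqref{eq:step1}. The right side is $q^{m+1}/(1-q)+O(q^{2m+2})$, which gives \eqref{eq:tail}. Sorting $k$ modulo $4$ in $\theta_m(q)$ gives \eqref{eq:dis}. To get \eqref{eq:step2}, add \eqref{eq:step1} for $m$ and $m+1$, and use $\theta_{s-1}(x)+\theta_s(x)=1-[s]\phi_s$. Lastly, by \eqref{eq:rel} and \eqref{eq:step1},
\[
\frac{\theta_m(x)-\rho_m(x)}{(x;x)_\infty}=\sum_{n\geq1}\bigl(N_S(m,n)-N_S(m+1,n)\bigr)x^n,
\]
so $\theta_m(x)\succeq\rho_m(x)$ by \eqref{eq:ADR}.
\end{proof}

The next two lemmas regroup the series $\phi_s$ and $A_r$.

\begin{lem}\label{lem:phi}
For $0\leq k\leq s$ and $r\geq1$,
\begin{align}
(1+x^{s-k})\phi_s-1&=x^{s-k}\sum_{a\geq1}x^{2(a-1)(a+s)}[2a+s]\bigl([k]+x^k[a,a+s-k]\bigr),\label{eq:phi}\\
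\phi_{2r-1}-A_r&=\sum_{i\geq0}x^{i(2i+4r-1)}\bigl([2i^2,2i+r]+x^{2i+r}[r]\bigr).\label{eq:phiA}
\end{align}
\end{lem}

\begin{proof}
In $\phi_s$, split $[2i+s+1]=[i]+x^i[i+s+1]$, and index the two pieces by $a=i$ and $a=i+1$ respectively. With $b=a+s$ we obtain
\[
\phi_s=\sum_{a\geq1}x^{2(a-1)b}\bigl([b]+x^{a+2b}[a]\bigr),\qquad\phi_{s+1}=\sum_{a\geq1}x^{2(a-1)b+a-1}[a+b].
\]
By \eqref{eq:shift}, the left side of \eqref{eq:phi} is $x^{s-k}(\phi_s-x^{k+1}\phi_{s+1})$. Now
\[
[b]-x^{a+k}[a+b]+x^{a+2b}[a]=[a+b]\bigl(1-x^{a+k}-x^b+x^{a+b}\bigr),
\]
and the last factor is $[k]+x^k[a,b-k]$. Formula \eqref{eq:phiA} follows by subtracting term by term.
\end{proof}

The same splitting gives, with $b=a+r-1$,
\begin{equation}\label{eq:Ablock}
A_r=\sum_{a\geq1}x^{4(a-1)b}\bigl([b]+x^{3a+4b}[a]\bigr),\qquad A_{r+1}=\sum_{a\geq1}x^{4(a-1)b+3a-3}[a+b].
\end{equation}

\begin{lem}\label{lem:U}
For $1\leq a\leq b$ let
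\[
B(a,b):=x^{a-1}[b]-x^{3a-1}[a+b]+x^{3a+4b}[a]+x^{4a+4b}[a,b+1].
\]
Then $B(a,b)\succeq0$ and $B(1,1)=[1,2,3,5]$. For $r\geq1$,
\begin{equation}\label{eq:U}
A_r-x^2A_{r+1}=\sum_{a\geq1}x^{4(a-1)(a+r-1)}B(a,a+r-1).
\end{equation}
\end{lem}

\begin{proof}
With $b=a+r-1$, the series
\[
\sum_{a\geq1}x^{4(a-1)b}\bigl(x^{4a+4b}[a,b+1]-[a-1,b]\bigr)
\]
telescopes to $0$. Adding it to the expression for $A_r-x^2A_{r+1}$ from \eqref{eq:Ablock} gives \eqref{eq:U}. Next,
\begin{equation}\label{eq:B}
\begin{aligned}
x^{1-a}B(a,b)&=[a-1,a,b]+x^a[a,b-1,b]+x^{a-1}[a,b-1,a+b+1]\\
&\quad+x^{a+b-2}[a,b+1,a+b+1,a+2b+2],
\end{aligned}
\end{equation}
since both sides, divided by $[a]$, equal
\[
1+x^a-x^b-x^{a+b}-x^{2a+b}+x^{2a+4b+1}+x^{3a+4b+1}-x^{3a+5b+2}.
\]
If $b>a$ and $b\geq3$, Lemma \ref{lem:box} applies to each term of \eqref{eq:B}. If $b=a$, the first two terms add up to $[a-1,a,2a]$. If $(a,b)=(1,2)$, the first three add up to $[1,2,3]$. After these combinations Lemma \ref{lem:box} again applies to every term. The value of $B(1,1)$ is read off from \eqref{eq:B}.
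\end{proof}

For $G_1$ we need a telescoping bound in the opposite direction.

\begin{lem}\label{lem:W}
We have $x^{49}[1]+2x^{39}[4,6]\succeq2\sum_{j\geq4}x^{4j(j-1)}[j,3j,4j]$.
\end{lem}

\begin{proof}
Put $K_j:=x^{4j(j-1)}\bigl(x[1]+2x^{-2j-1}[j,2j-2]\bigr)$, so that the left side is $K_4$. Then
\[
K_j-K_{j+1}-2x^{4j(j-1)}[j,3j,4j]=x^{4j(j-1)}[j]\,\Xi,
\]
where
\[
\Xi=[1]\sum_{k=0}^7x^{kj+1}+2x^{-2j-1}[2j-2]-2x^{6j-3}(1+x^j)[j+1]-2[3j,4j].
\]
It suffices to show that $[j]\Xi\succeq0$ for $j\geq4$. Expanding shows that $\Xi=[4j]\Theta_1+[1]\Theta_2$, where
\begin{align*}
\Theta_1&=2x^{-2j-1}[2j-2]+(x+x^{j+1})[1]-2[2j-1]\\
&=x^{-2j-1}\sum_{u\in\{1,j+1\}}\bigl([u,2j+1]+x^u[2j-2-u,2j+2]\bigr),\\
\Theta_2&=x^{2j+1}+x^{3j+1}+2\sum_{v=3j}^{4j-4}x^v+2x^{4j+1}+2x^{5j+1}+x^{6j+1}+x^{7j+1}\\
&\quad-2x^{6j-3}-2x^{6j-2}-2x^{7j-3}-2\sum_{v=7j}^{8j-3}x^v.
\end{align*}
By Lemma \ref{lem:box}(i), $[j,4j]\Theta_1\succeq0$.

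As written, $\Theta_2$ has $2j+2$ monomials of each sign, counted with multiplicity. Since $j\geq4$, the monomial $x^{7j+1}$ cancels against the last sum. Pair $x^{6j+1}$ with $-x^{7j}$, and $2x^{5j+1}$ with $-2x^{7j-3}$. The other positive monomials have degree at most $4j+1$, and the other negative ones have degree at least $6j-3$. Hence $\Theta_2$ is a sum of terms $x^v[d]$ with $d\geq2$. By Lemma \ref{lem:box}(ii), $[1,j]\Theta_2\succeq0$.
\end{proof}

The next lemma is used for Theorem \ref{t:sign}.

\begin{lem}\label{lem:rho}
For each $r\geq0$ there is a $d\geq2$ such that
\[
\rho_{2r}(x)-x^{3r+3}A_{r+2}\succeq x^{2r+2}[2,r+1]+x^{2r+4}[1,d].
\]
\end{lem}

\begin{proof}
For $i,j\geq1$ consider the sets of integers
\begin{align*}
I_i&:=\{v:(2i-1)(3i-1+2r)\leq v<6i^2+i+4ir\},\\
J_j&:=\{v:(4j-1)(j+r)\leq v<4j^2+j+4jr\},
\end{align*}
of sizes $6i-1+2r$ and $2j+r$. List $\bigcup I_i$ as $\alpha_1<\alpha_2<\cdots$ and $\bigcup J_j$ as $\beta_1<\beta_2<\cdots$. Then
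\[
\rho_{2r}(x)-x^{3r+3}A_{r+2}=[1]\sum_{l\geq1}(x^{\alpha_l}-x^{\beta_l}).
\]
The terms $l=1,2$ contribute $x^{2r+2}[2,r+1]$, and $\alpha_3=2r+4$. So it suffices to show that $\beta_l-\alpha_l\geq2$ for $l\geq3$. Let $\beta_l\in J_j$.

If $j=1$, then $r\geq1$ and $\beta_l-\alpha_l=r+1$. If $j=2$, then either $l\leq2r+5$, in which case $\alpha_l\leq4r+6$ and $\beta_l\geq7r+14$, or $l=2r+6$, in which case $\alpha_l=6r+15$ and $\beta_l=8r+17$.

If $j\geq3$, put $i=\lceil3j/5\rceil\leq j-1$. Then
\[
l\leq j^2+j+jr\leq3i^2+2i+2ir=\#I_1+\cdots+\#I_i,
\]
so $\alpha_l<6i^2+i+4ir$. Also $6i^2+i<4j^2-j$. For $j=3,4$ this reads $26<33$ and $57<60$, and for $j\geq5$ it follows from $i\leq(3j+4)/5$. Hence $\alpha_l<6i^2+i+4ir<\beta_l$.
\end{proof}

The last lemma is needed only for Theorem \ref{t:lc}. We use two known facts. First, $p(j)^2\geq p(j-1)p(j+1)$ for $j\geq26$ \cite{N,DP}. Second, Rademacher's formula \cite{R} gives, for some $c>0$,
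\begin{equation}\label{eq:Rad}
p(j)=P(j)\bigl(1+O(e^{-c\sqrt j})\bigr),\qquad P(z):=\frac{\sqrt{12}}{24z-1}\Bigl(1-\frac1\mu\Bigr)e^\mu,\quad\mu=\frac\pi6\sqrt{24z-1}.
\end{equation}
Note that $(\log P)''(z)\sim-\pi/(\sqrt{24}\,z^{3/2})$ as $z\to+\infty$.

\begin{lem}\label{lem:E}
Let $n$ be sufficiently large, and put $E(m):=M_X(m,n)-M_X(m+2,n)$. For every $m\geq2$ with $j:=\lfloor(n-m-1)/2\rfloor\geq26$, we have
\[
E(m-2)\leq E(m)\qquad\text{or}\qquad E(m-2)E(m+2)\leq E(m)^2.
\]
\end{lem}

\begin{proof}
Fix $X$ and the parities of $m$ and $n$. Put $N=n/2$, $t=\pi/\sqrt{6N}$ and $u=tm/2$. In $\theta_m(q)+\theta_{m+1}(q)-\tau_m-\tau_{m+1}$, keep the powers of $q$ with the parity of $n$, and double the summation index in the last two series. Then \eqref{eq:step1} gives
\[
E(m)=\sum_{\nu=1}^4\sum_{k\geq1}\epsilon_\nu(k)\,p(N-w_\nu),\qquad w_\nu=\tfrac12(mk+a_\nu k^2+b_\nu k),
\]
with constants $a_\nu\geq1/4$ and $b_\nu>0$. Here $p$ vanishes outside the nonnegative integers. Each $\epsilon_\nu$ has period $4$ and mean $0$, and $\sum_\nu\epsilon_\nu(k)=1,-2,1,0$ for $k=1,2,3,4$. Thus
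\begin{equation}\label{eq:R}
\sum_{\nu,k}\epsilon_\nu(k)y^k=yR(y),\qquad R(y):=\frac{1-y}{(1+y)(1+y^2)}.
\end{equation}
There is exactly one nonzero term with $k=1$, namely $p(j)$. Denote its $w_\nu$ by $w_0$.

Suppose first that $u\geq5\log n$. If $n\leq2m-3$, then by \eqref{eq:tail} the three values of $E$ are $p(j+1),p(j),p(j-1)$, and we are done. Otherwise $j\geq n/5$. There are $O(\sqrt n)$ nonzero terms with $k\geq2$, and their arguments are at most $j+1-m/2$. By \eqref{eq:Rad} and the concavity of the square root, each is $O(ne^{-u}p(j))$. So $E(m)=p(j)(1+O(n^{-3}))$, and likewise for $m\pm2$. The second alternative follows, since $2\log p(j)-\log p(j-1)-\log p(j+1)\gg n^{-3/2}$.

For $u<5\log n$ we use the following analytic function of $m$:
\[
\widetilde E(m):=\sum_\nu\sum_{k\leq n^{1/3}}\epsilon_\nu(k)P(N-w_\nu).
\]
The omitted terms have $tw_\nu\gg n^{1/6}$, so at $m$ and $m\pm2$ we have
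\begin{equation}\label{eq:approx}
E=\widetilde E+O\bigl(P(N)e^{-n^{1/7}}\bigr).
\end{equation}
For complex $u=O(\log n)$, all the retained $w_\nu$ lie in the disc $|w|\leq n^{9/10}$. On this disc $(\log P)'(N-w)=t(1+O(n^{-1/10}))$.

Let $0\leq u\leq1$ be real. Put $\eta=u+\sqrt t$ and $f_\nu(k)=P'(N-w_\nu)/P'(N)$. With primes on $w_\nu$ denoting derivatives in $k$, we have
\[
tw_\nu\geq\eta k-2,\qquad tw_\nu'\ll\eta(1+\eta k),\qquad tw_\nu''\ll\eta^2.
\]
Also $P^{(i+1)}(N-w_\nu)\ll t^iP'(N)e^{-tw_\nu/2}$. Hence $f_\nu^{(i)}(k)\ll\eta^ie^{-\eta k/3}$ for $0\leq i\leq3$ and $0\leq k\leq n^{1/3}$. For a periodic $\epsilon$ of mean zero and a smooth $g$ with $g(0)=0$, Euler--Maclaurin summation on each residue class gives
\[
\sum_{1\leq k\leq K}\epsilon(k)g(k)=\lambda g'(0)+O\Bigl(|g''(0)|+\int_0^K|g'''|+\sum_{i=0}^2|g^{(i)}(K)|\Bigr),
\]
where $\lambda=\lim_{y\to1^-}\sum_kk\epsilon(k)y^k$. Apply this to $g(k)=kf_\nu(k)$ and $K=n^{1/3}$. The error is $O(\eta)$, and by \eqref{eq:R} the four values of $\lambda$ add up to $-1/4$. Therefore
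\[
\widetilde E'(m)=P'(N)\bigl(\tfrac18+O(\eta)\bigr).
\]
By \eqref{eq:approx}, there is an absolute constant $0<\delta<1$ such that $E(m-2)<E(m)$ whenever $u\leq\delta$ and $n$ is large.

It remains to treat $\delta<u<5\log n$. Consider complex $u$ with $\delta/4\leq\operatorname{Re}u\leq7\log n$ and $|\operatorname{Im}u|\leq1$, and put $y=e^{-u}$. For $k\leq n^{1/3}$ we have $t(w_\nu-w_0)=(k-1)u+O(kn^{-1/6})$, so
\[
\frac{P(N-w_\nu)}{P(N-w_0)}=y^{k-1}\exp\bigl(O(kn^{-1/10}\log n)\bigr).
\]
For the term with $k=1$ the ratio is exactly $1$. By dominated convergence,
\[
F(u):=\frac{\widetilde E(m)}{P(N-w_0)}=R(y)+o(|y|)
\]
uniformly as $n\to\infty$. Since $R(y)$ is bounded away from $0$ in this region, Cauchy's estimate gives, for real $\delta/2\leq u\leq6\log n$,
\[
(\log F)''(u)=-\frac{\cosh u}{\sinh^2u}-\frac1{\cosh^2u}+o(e^{-u})<0.
\]
Here we used $yR(y)=\tanh(u/2)/(2\cosh u)$. It follows that $(\log\widetilde E)''(m)\leq-c'n^{-3/2}$ for some $c'>0$. As $\widetilde E\gg n^{-6}P(N)$ at $m$ and $m\pm2$, the second alternative follows from \eqref{eq:approx}.
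\end{proof}

\section{Proofs of Theorems \ref{t:odd}, \ref{t:even} and \ref{t:zero}}\label{sec:key}

\noindent{\it Proof of Theorem \ref{t:odd}.} We have
\begin{equation}\label{eq:O}
O_r=(A_r-x^2A_{r+1})+x^2[r-1]A_{r+1}.
\end{equation}
By Lemma \ref{lem:U}, the first summand is $\succeq0$, and it is $\succeq[1,2,3,5]$ when $r=1$. Every term of $[r-1]A_{r+1}$ is $\succeq0$ by Lemma \ref{lem:box}, and the first one is $[r-1,r+1]$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{t:even}.} We begin with even indices. By \eqref{eq:shift},
\[
G_{2r}=[r]\bigl((1+x^r)\phi_{2r}-1\bigr)+x^{3r+3}[r]A_{r+2}.
\]
Use \eqref{eq:phi} with $s=2r$ and $k=r$, together with the identity
\[
[2a+2r]\bigl([r]+x^r[a,a+r]\bigr)=[a+r]\bigl([2r]+x^{2r}[a,2a+r]\bigr).
\]
This gives
\[
G_{2r}=x^r\sum_{a\geq1}x^{2(a-1)(a+2r)}\bigl([r,a+r,2r]+x^{2r}[r,a,a+r,2a+r]\bigr)+x^{3r+3}[r]A_{r+2}.
\]
Lemma \ref{lem:box}(i) applies to every product here, except when $r=a=1$. This proves the claim for $r\geq2$. For $r=1$, add the first term of $x^6[1]A_3$ to the summand $a=1$:
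\[
x[1,2,2]+x^3[1,1,2,3]+x^6[1,3]=x[1,2,3,4]+x^5[1,4,4]+x^{10}[1,3].
\]
Hence $G_2\succeq x[1,2,3,4]$.

Now consider $G_{2r-1}$ with $r\geq2$. By \eqref{eq:shift},
\[
x^{3r}A_{r+1}=x^{1-r}\bigl(A_{r-1}-[r-1]\bigr)=xA_r+x^{1-r}\bigl(O_{r-1}-[r-1]\bigr).
\]
Since $[2r-1]=[1]+x[r-1](1+x^{r-1})$, we get $G_{2r-1}=T_1+T_2+T_3$, where
\begin{align*}
T_1&=[1](\phi_{2r-1}-A_r),\\
T_2&=x[r-1]\bigl((1+x^{r-1})\phi_{2r-1}-1\bigr),\\
T_3&=x^{1-r}\bigl(O_{r-1}-[r-1,r]\bigr).
\end{align*}
Expand $T_1$ by \eqref{eq:phiA}. The terms with $i\geq2$ are $\succeq0$ by Lemma \ref{lem:box}(ii), so
\[
T_1\succeq x^r[1,r]+x^{4r+1}[1,2,r+2]+x^{5r+3}[1,r].
\]
Expand $T_2$ by \eqref{eq:phi} with $s=2r-1$ and $k=r$. The terms with $a\geq2$ are $\succeq0$ by Lemma \ref{lem:box}(i) with $d_1=r-1$, so
\[
T_2\succeq x^r[r-1,r,2r+1]+x^{2r}[1,r-1,r,2r+1].
\]
By \eqref{eq:O} and Lemma \ref{lem:U},
\[
O_{r-1}\succeq B(1,r-1)+x^2[r-2,r]=[r-1,r]-x^{2r-1}[1,2r]+x^{4r}[1,r],
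\]
so $T_3\succeq-x^r[1,2r]+x^{3r+1}[1,r]$. Add the three bounds, and use
\begin{gather*}
x^r[1,r]-x^r[1,2r]+x^{3r+1}[1,r]=-x^{2r}[1,r,r+1],\\
[r-1,2r+1]-x^r[1,r+1]=[1,r]+x[r-2,2r+1].
\end{gather*}
The result is
\begin{align*}
G_{2r-1}&\succeq x^r[1,r,r]+x^{r+1}[r-2,r,2r+1]+x^{2r}[1,r-1,r,2r+1]\\
&\quad+x^{4r+1}[1,2,r+2]+x^{5r+3}[1,r].
\end{align*}
For $r\geq4$, all five terms are $\succeq0$ by Lemma \ref{lem:box}. For $r=3$, the last three are $\succeq0$ and the first two add up to $x^3[1,3,8]+x^4[1,2,3]$. For $r=2$, the five terms add up to $x^2[1,2,3]+x^{10}[1,2]$. In each case the stated bound follows. \qed

\medskip
\noindent{\it Proof of Theorem \ref{t:zero}.} By \eqref{eq:Ablock} with $r=1$,
\begin{equation}\label{eq:G1}
G_1=[1]\phi_1-\sum_{j\geq1}x^{4j(j-1)}[j,3j,4j]=-x^2+2x^3-x^6-x^7+O(x^9).
\end{equation}
This gives the value at $k=2$. Formula \eqref{eq:phi} with $k=s=3$ can be written as
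\[
2\phi_3=1+\sum_{a\geq1}x^{2(a-1)(a+3)}\bigl([a,a+3,2a+3]+x^a[3,2a+3]\bigr).
\]
After multiplication by $[1]$, the terms with $a\geq3$ are $\succeq0$. Since $\phi_1=[2]+x^5\phi_3$, Lemma \ref{lem:W} shows that $2G_1\succeq H$, where
\begin{align*}
H&:=[1]\bigl(2-2x^2+2x^5-2x^9+2x^{14}-2x^{20}+2x^{27}-x^{29}-x^{49}\bigr)\\
&\quad-2\bigl([1,3,4]+x^8[2,6,8]+x^{24}[3,9,12]+x^{39}[4,6]\bigr).
\end{align*}
Explicitly,
\begin{align*}
\frac H{[1]}&=-2x^2+2\sum_{v=3}^5x^v-2x^7-2x^8-4x^9+4x^{14}+2\sum_{v=15}^{17}x^v-2x^{20}\\
&\quad-2\sum_{v=22}^{26}x^v+2x^{27}-x^{29}+2\sum_{v=33}^{38}x^v-2\sum_{v=39}^{42}x^v+2x^{48}-x^{49}.
\end{align*}
This polynomial vanishes to order at least two at $x=1$, and vanishes at $x=-1$. Hence
\[
\sum_{k\geq2}h(k)x^k:=\frac H{[1,2,3,4]}
\]
has only simple poles, all at twelfth roots of unity, and its polynomial part has degree $40$. So $h(k+12)=h(k)$ for $k\geq41$. Dividing successively by $[2]$, $[3]$ and $[4]$ gives the following values.
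{\small
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|*{17}{r}}
k&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18\\
h(k)&-2&2&0&2&0&4&0&2&0&2&-2&0&0&0&0&2&2\\ \hline
k&19&20&21&22&23&24&25&26&27&28&29&30&31&32&33&34&35\\
h(k)&4&4&6&6&8&6&8&6&10&4&7&4&7&-1&6&-1&5\\ \hline
k&36&37&38&39&40&41&42&43&44&45&46&47&48&49&50&51&52\\
h(k)&-2&6&-1&7&-2&7&-1&8&-3&8&-2&8&-2&7&-2&9&-3
\end{array}
\]}%
If $k>12$ and $h(k)<0$, then $k$ is even, $k\geq32$, and $h(k-5)+h(k)>0$. Thus $\sum_{k>12}h(k)x^k$ is a sum of terms $x^v$ and $x^v[5]$. It follows that, coefficient by coefficient,
\[
\frac{G_1}{(x;x)_\infty}\geq\frac{x^2(x+x^5-1)}{(x^5;x)_\infty}+\frac{x^5[7]+x^7+x^9+x^{11}}{(x^5;x)_\infty}.
\]
The second fraction has nonnegative coefficients, and they are positive from $x^9$ on.

For the first fraction, let $d(l)$ count the partitions of $l$ into parts of size at least $5$. Delete a smallest part if it equals $5$, and otherwise reduce a smallest part by $1$. This shows that $d(l)\leq d(l-1)+d(l-5)$ for $l\geq1$. So the only negative coefficient of the first fraction is that of $x^2$, and the theorem follows. \qed

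\section{Proofs of Theorems \ref{t:main}, \ref{t:sign} and \ref{t:lc}}\label{sec:main}

\noindent{\it Proof of Theorem \ref{t:main}.} First let $X=C5$. Since $[r]A_{r+1}\succeq[r,r+1]$, inequality \eqref{eq:main} for $(m,n)\neq(0,4)$ follows from \eqref{eq:step2} and Theorems \ref{t:odd}--\ref{t:zero}. By the last part of Lemma \ref{lem:box}, the same bounds make it strict for $n$ at least as large as shown below.
\[
\begin{array}{c|cccccc}
m&0&1&2&3&4&\geq5\\ \hline
n\text{ odd}&13&9&15&5&9&m+5\\
n\text{ even}&18&12&12&4&16&m+4
\end{array}
\]
This covers $n\geq\max(17,2m+2)$. For $m<n\leq2m+1$, formula \eqref{eq:tail} shows that the difference is $p(\lfloor(n-m-1)/2\rfloor)>0$. By \eqref{eq:G1}, the difference at $(0,16)$ is $-p(6)+2p(5)-p(2)-p(1)=0$, as stated in the introduction.

By \eqref{eq:ADR} and \eqref{eq:rel}, the difference $M_X(m,n)-M_X(m+2,n)$ is at least as large for $C1$ as for $C5$. In the remaining case, $M_{C1}(0,4)=M_{C1}(2,4)=1$.

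Finally, \eqref{eq:tail} gives $M_X(m,n)=0$ for $m\geq n$ and $M_X(n-1,n)=1$. It also gives $M_X(n-2,n)=1$ for $n\geq3$. So \eqref{eq:main} yields positivity for $m<n$, except possibly at $(0,2)$ and $(0,4)$. At both of these points $M_{C1}=1$ and $M_{C5}=0$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{t:sign}.} We use \eqref{eq:step1}, \eqref{eq:dis} and $\theta_m(x)\succeq\tau_m\succeq\rho_m(x)$.

If $m=2r-1$, the right side of \eqref{eq:step1} is $(1-\tau_m-A_r)-qx^{2r}A_{r+1}$. Here $A_{r+1}\succeq[r+1]$, and by \eqref{eq:phiA},
\[
1-\tau_m-A_r\succeq\phi_{2r-1}-A_r\succeq x^r[r].
\]
This gives the required signs. It also gives strictness in the stated ranges, except possibly at $(m,n)=(1,4)$.

If $m=2r$, the right side of \eqref{eq:step1} is $qx^rA_{r+1}-(\tau_m-x^{3r+3}A_{r+2})$. For odd $n$, the bound $A_{r+1}\succeq[r+1]$ gives the sign, and strictness for $n>m$ except at $(0,3)$. For even $n$, Lemma \ref{lem:rho} gives the sign. Since
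\[
\frac{[2,r+1]}{(x;x)_\infty}=\frac{1+x+\cdots+x^r}{(x^3;x)_\infty},
\]
the two terms in that lemma give strictness for $n\geq2m+4$, except possibly at $(0,6)$. \qed

\medskip
We can now justify the remark after Theorem \ref{t:sign}. Fix $m,m'\geq0$ and the parity of $n$. Theorems \ref{t:main} and \ref{t:sign} give $M_{C1}(m,n)\geq M_{C1}(m',n)$ when $m'-m$ is even and nonnegative, and when $m+n$ is odd and $m'\geq m-1$. In any other case with $m'<m$, some $n$ of the given parity satisfies $m'<n\leq m$, and then $M_{C1}(m,n)=0<M_{C1}(m',n)$. There remains the case where $m+n$ is even and $m'-m$ is odd and positive. Then the inequality fails for large $n$, because by \cite[Section 5]{JK}, for each fixed $k\geq0$,
\[
M_{C1}(k,n)-M_{C1}(k+1,n)\sim\frac{(-1)^{k+n+1}}{8\sqrt3\,n}e^{\pi\sqrt{n/3}}.
\]

\medskip
\noindent{\it Proof of Theorem \ref{t:lc}.} Let $n$ be large. Write $M(m)=M_X(m,n)$, and let $E(m)$ and $j$ be as in Lemma \ref{lem:E}. By symmetry we may take $m\geq0$. For $m=0,1$, inequality \eqref{eq:lc} follows from \eqref{eq:main}. For $m\geq n-2$ its right side is $0$.

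If $1\leq j\leq25$, then by \eqref{eq:tail} it asserts the log-concavity of the first $27$ partial sums of $p$. These are
\begin{gather*}
1,\ 2,\ 4,\ 7,\ 12,\ 19,\ 30,\ 45,\ 67,\ 97,\ 139,\ 195,\ 272,\ 373,\ 508,\ 684,\ 915,\\
1212,\ 1597,\ 2087,\ 2714,\ 3506,\ 4508,\ 5763,\ 7338,\ 9296,\ 11732,
\end{gather*}
and their successive ratios are nonincreasing.

For $m\geq2$ and $j\geq26$ we use downward induction on $m$. All the quantities below are positive by Theorem \ref{t:main}. Since
\[
M(m)^2-M(m-2)M(m+2)=E(m)M(m)-E(m-2)M(m+2),
\]
we must show that $E(m-2)/E(m)\leq M(m)/M(m+2)$. If $E(m-2)\leq E(m)$, this follows from \eqref{eq:main}. Otherwise, the induction hypothesis gives $E(m)M(m+4)\leq E(m+2)M(m+2)$. Adding $E(m)E(m+2)$ to both sides gives $E(m)M(m+2)\leq E(m+2)M(m)$. Together with Lemma \ref{lem:E}, this yields
\[
\frac{E(m-2)}{E(m)}\leq\frac{E(m)}{E(m+2)}\leq\frac{M(m)}{M(m+2)},
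\]
as required. \qed

\end{document}
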